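# Cyclic codes with linear distance and almost linear dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite field $\mathbb F_q$ and every $\delta<1-1/q$, we construct explicit cyclic codes of length $n\to\infty$ with minimum distance at least $\delta n$ and dimension at least $n/(\log n)^{O(\log\log\log n)}$. BCH codes of linear designed distance have dimension only $n^{1-\Omega(1)}$. For every rate $R<1$, we also construct, unconditionally, cyclic codes of distance at least $n/(\log n)^{0.87}$, improving the BCH order $n/\log n$. Finally, we prove that the van Lint–Wilson shift bound can certify linear distance only at rate $(\log n)^{-\Omega(1)}$. Our first construction is therefore optimal for that method up to the factor $\log\log\log n$ in the exponent.

## 1. Introduction

All codes are linear, the field $\mathbb F_q$ is fixed, and $\log$ means $\log_2$. A family of $[n,k,d]$ codes with $n\to\infty$ is *asymptotically good* if the rate $k/n$ and the relative distance $d/n$ are bounded away from zero. A code $C$ is *LCD* if $C\cap C^\perp=0$.

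Whether cyclic codes can be asymptotically good has been open since the 1960s [7, 18]. The question is a main motivation for the study of other group codes. Bazzi and Mitter [2] proved that binary dihedral codes are good, and Fan and Lin [8] extended this to all finite fields, with prescribed duality. Those proofs choose a random left ideal in each matrix block of the group algebra. A cyclic group algebra offers no such choice. Fan and Lin leave open the case of LCD dihedral codes in characteristic two, and that case is exactly the problem for LCD cyclic codes (Section 6).

### Previous results

One can approach the problem by fixing either the relative distance or the rate.

**Fixed relative distance.** Primitive BCH codes of designed distance $\delta n$ have dimension $O(n^{1-c})$ with $c=c(q,\delta)>0$ [17]. Cyclic concatenated codes can improve on BCH codes [4, 12]. However, I know of no earlier family of cyclic codes with fixed positive relative distance and dimension $n^{1-o(1)}$.

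**Fixed rate.** Primitive BCH codes have distance of order $n/\log n$ [3]. Recent constructions have lower bounds of the same order; see [19] and the account in [6]. To my knowledge this is the best unconditional order in the literature. For $R<1/2$, Berlekamp and Justesen [4] obtained binary cyclic codes with distance of order $n/\sqrt{\log n}$. Their family is infinite provided that $2$ has order $(p-1)/2$ modulo infinitely many primes $p$, a hypothesis of Artin type.

### New results

**Theorem A.** *Let $q$ be a prime power, $0<\varepsilon<1$, and $t\ge1$ an integer. There is an explicit cyclic $[n,k,d]$ code over $\mathbb F_q$ with $n\ge 2^{2^t}$ and*
$$
\frac dn\ge(1-\varepsilon)\Bigl(1-\frac1q\Bigr),\qquad 
\frac kn\ge q^{-4}\Bigl(\frac{\varepsilon}{8t}\Bigr)^{t+2}.
$$
*The code can be chosen self-orthogonal, or it can be chosen LCD. In particular, for each fixed $\delta<1-1/q$ there are arbitrarily long cyclic codes with*
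$$
d\ge\delta n,\qquad k\ge \frac{n}{(\log n)^{\log\log\log n+O(1)}}.
$$

Here "explicit" means that membership in the defining set can be decided in time polynomial in $\log n$. By the Plotkin bound, the constant $1-1/q$ cannot be increased. As an example, Theorem A gives binary cyclic codes of distance $0.499\,n$ and dimension $n^{1-o(1)}$.

**Theorem B.** *For every $q$ and every $R<1$ there are arbitrarily long LCD cyclic codes over $\mathbb F_q$ with rate at least $R$ and*
$$d\ge n/(\log n)^{0.87}.$$
*If $R<1/2$, the exponent $0.87$ can be replaced by $0.74$.*

Theorem B is unconditional. For $R<1/2$ it is weaker than the conditional bound of [4]. For $R\ge1/2$, I know of no earlier improvement on the order $n/\log n$, even a conditional one.

The shift bound of van Lint and Wilson [15] is a general lower bound on the distance of a cyclic code. It includes the BCH and Hartmann–Tzeng bounds. We recall its definition in Section 5.

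**Theorem C.** *Let $\gcd(n,q)=1$. If a cyclic code of length $n$ over $\mathbb F_q$ has rate $R>0$ and shift bound at least $\delta n$, where $\delta n>4$, then*
$$R\le\bigl(\log_q(\delta n/4)\bigr)^{-\delta^2/16}.$$
*On the other hand, the shift bound certifies the distance stated in Theorem A for the self-orthogonal codes constructed there.*

These theorems do not decide whether cyclic codes are asymptotically good. Theorem A reduces the loss in rate from a power of $n$ to slightly more than a power of $\log n$. Theorem C shows that the shift bound cannot remove the remaining loss, for any choice of lengths and defining sets.

### Method

Berlekamp and Justesen [4] observed that a suitable concatenation of cyclic codes is cyclic. Jensen [11, 12] described cyclic codes of composite length as generalized concatenated codes in the sense of Blokh and Zyablov [5]. Lemma 1 below is a form of this principle that is designed to be iterated.

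Suppose that all irreducible constituents of the inner code are copies of the same field $\mathbb F_Q$. Concatenate with a classical cyclic MDS code of length $Q+1$ over $\mathbb F_Q$ [16, Ch. 11], after deleting its constant constituent. All constituents of the new code are then copies of $\mathbb F_{Q^2}$, so the step can be repeated.

The field size is squared at each step. Length $n$ is therefore reached after only $t\le\log\log n$ steps, and we can afford outer codes of rate about $\varepsilon/t$. This gives Theorem A. Theorem B uses the same iteration with other outer codes. Theorem C is a density-increment argument in the style of Roth's theorem.

## 2. An extension lemma

In Sections 2–5 all lengths are coprime to $q$. Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$, and let $\mu_n$ be the group of $n$-th roots of unity in an algebraic closure $\overline{\mathbb F}$ of $\mathbb F_q$. Every function $f:\mu_n\to\overline{\mathbb F}$ has a unique expansion
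$$f(x)=\sum_{a\in\mathbb Z_n}\hat f(a)x^a .$$
Its *spectrum* is $\operatorname{spec}f=\{a:\hat f(a)\ne0\}$. We write $\|f\|$ for the fraction of $x\in\mu_n$ with $f(x)\neq0$.

We use the following standard facts.

1. If $S\subseteq\mathbb Z_n$ and $qS=S$, then
$$C(S)=\{f:\mu_n\to\mathbb F_q \;:\; \operatorname{spec}f\subseteq S\}$$
is a cyclic code of dimension $|S|$, and every cyclic code of length $n$ has this form. Its dual is $C(\mathbb Z_n\setminus(-S))$. So it is LCD if $S=-S$, and self-orthogonal if $S\cap(-S)=\varnothing$.
2. For such $S$, the $\overline{\mathbb F}$-valued functions with spectrum in $S$ form the code $C(S)\otimes\overline{\mathbb F}$, which has the same minimum distance as $C(S)$.
3. (BCH bound.) If $f\neq0$ and $\operatorname{spec}f$ lies in $\lambda$ consecutive residues, then $f$ has at most $\lambda-1$ zeros.
4. If $\gamma\in\mathbb Z_n^\times$, then $f(x^\gamma)$ has the same weight as $f$ and has spectrum $\gamma\cdot\operatorname{spec}f$.

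**Definition.** A *profile* on $S\subseteq\mathbb Z_n$ is a function $w:S\to(0,1]$ such that every nonzero $f:\mu_n\to\overline{\mathbb F}$ with spectrum in $S$ satisfies
$$\|f\|\ge\min_{a\in\operatorname{spec}f}w(a).$$

A constant profile is simply a lower bound on the relative distance. If $S$ and $w$ are invariant under multiplication by $q$, then $C(\{a\in S:w(a)\ge\delta\})$ has relative distance at least $\delta$.

Let $\Gamma$ be one of the multiplicative groups $\langle q\rangle$ and $\langle q,-1\rangle$, and let $\Gamma_n$ be its image in $\mathbb Z_n^\times$. Call $S\subseteq\mathbb Z_n$ *free* if it is $\Gamma_n$-invariant and $\Gamma_n$ acts freely on it.

Every inner length $m$ below will be a multiple of $q^s-1$ for some even $s\ge4$. This has two consequences. First, $L=\operatorname{ord}_m(q)$ is even, since $s\mid L$. Second, $-1$ is not a power of $q$ modulo $m$, because $q^i+1<q^s-1$ for $0\le i<s$.

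Now let $N$ be coprime to $mq$. For either choice of $\Gamma$, the kernel of $\Gamma_{mN}\to\Gamma_m$ is generated by $q^L$. We identify this kernel with
$$\Delta=\langle q^L\rangle\le\mathbb Z_N^\times .$$
Note that $\operatorname{ord}_{mN}(q)=L\,|\Delta|$.

**Lemma 1.** *Let $S\subseteq\mathbb Z_m$ be free, with a $\Gamma$-invariant profile $w$. Let $B\subseteq\mathbb Z_N$ be a $\Delta$-invariant set on which $\Delta$ acts freely, with a $\Delta$-invariant profile $v$. Then there are a free set $S*B\subseteq\mathbb Z_{mN}$, a $\Gamma$-invariant profile $W$ on it, and a bijection $S\times B\to S*B$ under which $W$ corresponds to $(a,b)\mapsto w(a)v(b)$. The set $S*B$ reduces modulo $m$ into $S$.*

*Proof.* Identify $\mathbb Z_{mN}$ with $\mathbb Z_m\times\mathbb Z_N$, and $\mu_{mN}$ with $\mu_m\times\mu_N$. For $a\in S$, let $r(a)$ be the least residue in the orbit of $a$. Choose $\gamma_a\in\Gamma_{mN}$ with $\gamma_a r(a)=a$ in $\mathbb Z_m$. Since $S$ is free, $\gamma_a$ is unique up to multiplication by $\Delta$. Therefore
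$$B_a=\gamma_aB,\qquad v_a(b)=v(\gamma_a^{-1}b)\quad(b\in B_a)$$
do not depend on this choice. By fact 4, $v_a$ is a profile on $B_a$. Define
$$S*B=\{(a,b):a\in S,\ b\in B_a\},\qquad W(a,b)=w(a)v_a(b).$$
The required bijection is $(a,b)\mapsto(a,\gamma_ab)$.

For $\gamma\in\Gamma_{mN}$, the element $\gamma\gamma_a$ is a valid choice of $\gamma_{\gamma a}$. Hence $S*B$ and $W$ are $\Gamma$-invariant. Suppose that $\gamma$ fixes $(a,b)\in S*B$. Then $\gamma\in\Delta$, because $S$ is free. Since $\gamma$ also fixes $\gamma_a^{-1}b\in B$, we get $\gamma=1$. Thus $S*B$ is free.

It remains to show that $W$ is a profile. Let $f\ne0$ have spectrum in $S*B$, and write
$$f(x,y)=\sum_{a\in S}x^af_a(y),\qquad \operatorname{spec}f_a\subseteq B_a .$$
Let $A=\{a:f_a\ne0\}$, and choose $a_0\in A$ minimizing $w$. Whenever $f_{a_0}(y)\neq0$, the function $f(\cdot,y)$ is nonzero with spectrum in $A$, so its relative weight is at least $w(a_0)$. Hence
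$$\|f\|\ge w(a_0)\|f_{a_0}\|\ge w(a_0)v_{a_0}(b_0)=W(a_0,b_0)$$
for some $b_0\in\operatorname{spec}f_{a_0}$. Since $(a_0,b_0)\in\operatorname{spec}f$, this proves the lemma. ∎

The outer set $B$ has to be invariant only under $\Delta$, which can be much smaller than $\Gamma_N$. We can always arrange that $|\Delta|=2$.

**Lemma 2 (quadratic step).** *With $m$ and $L$ as above, put*
$$Q=q^L,\qquad N=\frac{Q+1}{\gcd(2,q-1)}.$$
*Then $N$ is coprime to $mq$, $\Delta=\{\pm1\}$, and $\operatorname{ord}_{mN}(q)=2L$. For each integer $u$ with $1\le u<N/2$, the set $B=\{\pm1,\dots,\pm u\}$ with the constant profile $1-2u/N$ satisfies the hypotheses of Lemma 1.*

*Proof.* If $q$ is odd, then $Q\equiv1\pmod4$, because $L$ is even. So $N$ is odd in every case. It follows that $N$ is coprime to $Q-1$, and hence to $m$. It is clearly coprime to $q$. Since $Q\equiv-1\pmod N$ and $N\geq3$, the group $\Delta=\{\pm1\}$ has order two. It acts freely on the nonzero residues because $N$ is odd. Finally, $B$ lies in $2u+1$ consecutive residues, so fact 3 gives the profile. ∎

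## 3. Linear distance: proof of Theorem A

Let $s\ge4$ be the least even integer with $Q_0:=q^s\ge(8t/\varepsilon)^2$. Then $Q_0\le q^4(8t/\varepsilon)^2$.

**The first code.** Put $n_0=Q_0-1$, and let $S_0\subseteq\mathbb Z_{n_0}$ be the $\Gamma$-orbit of $1$. This set is free. We claim that it has the constant profile
$$\delta_0=(1-\varepsilon/2)(1-1/q).$$

If $\Gamma=\langle q\rangle$, then $S_0\subseteq\{1,\dots,Q_0/q\}$. Fact 3 gives weight at least $Q_0-Q_0/q$, which suffices.

If $\Gamma=\langle q,-1\rangle$, the nonzero words of $C(S_0)$ are the functions $\operatorname{Tr}_{\mathbb F_{Q_0}/\mathbb F_q}(ax+bx^{-1})$ with $(a,b)\in\mathbb F_{Q_0}^2\setminus\{(0,0)\}$. Let $\psi$ be a nontrivial complex additive character of $\mathbb F_q$. The number of zeros of such a word is
$$\frac{Q_0-1}{q}+\frac1q\sum_{\lambda\in\mathbb F_q^\times}\ \sum_{x\in\mathbb F_{Q_0}^\times}\psi\bigl(\operatorname{Tr}(\lambda ax+\lambda bx^{-1})\bigr).$$
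By Weil's bound for Kloosterman sums [14, Ch. 5], each inner sum has absolute value at most $2\sqrt{Q_0}$. The relative weight is therefore at least
$$\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac{2\sqrt{Q_0}}{Q_0-1}\Bigr)\ge\Bigl(1-\frac1q\Bigr)\Bigl(1-\frac4{\sqrt{Q_0}}\Bigr)\ge\delta_0 .$$
Fact 2 completes the proof of the claim.

**The iteration.** Put $\rho=\varepsilon/(2t)$. For $0\le j<t$ define
$$Q_j=Q_0^{2^j},\qquad N_j=\frac{Q_j+1}{\gcd(2,q-1)},\qquad n_{j+1}=n_jN_j,\qquad u_j=\Bigl\lfloor\frac{\rho N_j}2\Bigr\rfloor .$$
Since $\rho N_j/2\ge\rho Q_0/4\ge1$, we have $u_j\ge1$ and
$$\rho/2\le 2u_j/N_j\le\rho .$$
By induction and Lemma 2, $\operatorname{ord}_{n_j}(q)=s2^j$, so $N_j$ is the length that Lemma 2 associates with $m=n_j$. Lemma 1 therefore gives free sets
$$S_{j+1}=S_j*\{\pm1,\dots,\pm u_j\}\subseteq\mathbb Z_{n_{j+1}} .$$

**Parameters.** The code $C(S_t)$ has length $n=n_t\ge Q_{t-1}\ge2^{2^t}$. By Lemma 1, its relative distance is at least
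$$\delta_0\prod_{j<t}\Bigl(1-\frac{2u_j}{N_j}\Bigr)\ge\delta_0(1-t\rho)\ge(1-\varepsilon)\Bigl(1-\frac1q\Bigr).$$
Its rate is
$$\frac{|S_0|}{n_0}\prod_{j<t}\frac{2u_j}{N_j}\ge\frac1{Q_0}\Bigl(\frac\varepsilon{4t}\Bigr)^t\ge q^{-4}\Bigl(\frac\varepsilon{8t}\Bigr)^{t+2}.$$
Since $t\le\log\log n$,
$$(8t/\varepsilon)^t=(2^t)^{\log(8t/\varepsilon)}\le(\log n)^{\log\log\log n+\log(8/\varepsilon)} .$$
This gives the asymptotic statement of the theorem.

**Duality.** If $\Gamma=\langle q,-1\rangle$, then $S_t=-S_t$ and the code is LCD. If $\Gamma=\langle q\rangle$, then $S_0\cap(-S_0)=\varnothing$. Since $S_t$ reduces into $S_0$, also $S_t\cap(-S_t)=\varnothing$, and the code is self-orthogonal.

**Explicitness.** We have $|\Gamma_n|\le2s2^t=O(\log n)$. To test whether $(a,b)\in S_{j+1}$, first test whether $a\in S_j$. Then find $\gamma_a$ by listing the orbit of $a$, and test whether $\gamma_a^{-1}b\in\{\pm1,\dots,\pm u_j\}$. The total time is polynomial in $\log n$. ∎

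**Remark.** The construction gives a whole trade-off curve. Fix $a,b>0$ with $2^{-a}+2^{-b}=1$, take $\rho=2^{-a}$, and fix a large even $s$. We have $2u_j/N_j\ge\rho-2/N_j$, and $\sum_j1/N_j$ converges. So the codes have rate $\Omega((\log n)^{-a})$ and relative distance $\Omega((\log n)^{-b})$. In particular, for every $b>0$, distance $\Omega(n/(\log n)^b)$ is attainable with dimension $n/(\log n)^{O(1)}$.

## 4. Constant rate: proof of Theorem B

A BCH outer code that multiplies $\operatorname{ord}(q)$ by $e$ costs a factor of about $e$ in relative distance. When the spectrum consists of quadratic residues and $e$ is large, the cost is smaller. We use many levels, so that almost every frequency receives this saving at about half of them.

The following is a variant of the classical square-root bound for quadratic residue codes.

**Lemma 3.** *Let $p\nmid q$ be an odd prime. If $f:\mu_p\to\overline{\mathbb F}$ is nonzero and its spectrum consists of nonzero squares, then $\|f\|\ge(2p)^{-1/2}$.*

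*Proof.* Replacing $f(x)$ by $f(x_0x)$ does not change the spectrum, so we may assume that $f(1)\neq0$. Let $-\lambda$ be a nonsquare modulo $p$. Then
$$\sum_{x\in\mu_p}f(x)f(x^\lambda)=p\sum_{a+\lambda b=0}\hat f(a)\hat f(b)=0 .$$
The term $x=1$ is nonzero, so there is some $x\ne1$ with $f(x)f(x^\lambda)\neq0$. The pair $(x,x^\lambda)$ determines $\lambda$. If $f$ has weight $d$, it follows that $(d-1)^2\ge(p-1)/2$, and so $d^2\ge p/2$. ∎

Call $\theta\in(1/2,1)$ *admissible* if there is $c>0$ such that, for all large $X$, at least $cX/\log X$ primes $p\le X$ have the property that $p-1$ has a prime factor larger than $p^\theta$. Fouvry [10] proved that $2/3$ is admissible. Baker and Harman [1] improved this to $0.677$. The passage from such results to large multiplicative orders is standard; see [13]. We need the following form.

**Lemma 4.** *Fix $q$, $t$ and an admissible $\theta$. For all large $X$ there are primes $p_1,\dots,p_t\le X$ and primes $\ell_1,\dots,\ell_t$ such that*
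$$\ell_i>\max(p_i^\theta,\sqrt X),\qquad \ell_i\mid\operatorname{ord}_{p_i}(q),\qquad \ell_i\nmid p_j-1\quad(j\neq i).$$

*Proof.* For a small constant $c'>0$, there are $\Omega(X/\log X)$ primes $p\in[c'X,X]$ for which $p-1$ has a prime factor $\ell(p)>p^\theta$. For large $X$, this is the unique prime factor of $p-1$ exceeding $\sqrt X$.

If $\ell(p)\nmid\operatorname{ord}_p(q)$, then $p\mid q^e-1$ for some $e\le X^{1-\theta}$. The number of such primes is at most
$$\sum_{e\le X^{1-\theta}}e\log q=O(X^{2-2\theta})=o(X/\log X).$$
Discard them. Each value of $\ell(p)$ occurs for at most $\sqrt X$ primes $p$. We can therefore choose $t$ of the remaining primes with distinct values of $\ell(p)$. ∎

**Proposition 5.** *Let $\theta$ be admissible, $R<1$ and $\varepsilon>0$. There are arbitrarily long LCD cyclic codes over $\mathbb F_q$ with rate at least $R$ and relative distance $\Omega((\log n)^{-\alpha})$, where*
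$$\alpha=\frac12+\frac1{4\theta}+\varepsilon .$$
*If $R<1/2$, one can take $\alpha=1/(2\theta)$.*

For $\theta=0.677$ we have $\frac12+\frac1{4\theta}<0.8693$ and $\frac1{2\theta}<0.7386$. So Proposition 5 implies Theorem B.

*Proof.* Take $\Gamma=\langle q,-1\rangle$. Fix an integer $t\ge1$ and a number $0<\eta<1/2$, both to be chosen at the end. Put $\kappa=1-1/(2\theta)$, so that $0<\kappa<1/2$.

**The base.** Let $m_0=q^s-1$ with $s\ge4$ even. Let $S_0$ be the set of points of $\mathbb Z_{m_0}$ with trivial stabilizer in $\Gamma_{m_0}$. Up to inversion, each nonidentity element of $\Gamma_{m_0}$ is $\pm q^i$ with $0\le i\le s/2$. It fixes $\gcd(\pm q^i-1,m_0)\le q^{s/2}+1$ points. Hence
$$|S_0|\ge m_0-2s(q^{s/2}+1).$$
Fix $s$ so large that $|S_0|\ge(1-2\eta)m_0$. The set $S_0$ is free, and we give it the trivial constant profile $1/m_0$.

**The prime levels.** Let $X$ be large, and take the primes of Lemma 4. The $p_i$ are distinct and exceed $\sqrt X$, so they are coprime to $qm_0$. Put
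$$m_i=m_0p_1\cdots p_i,\qquad L_i=\operatorname{ord}_{m_i}(q),\qquad e_i=L_i/L_{i-1}.$$
The group $\Delta_i=\langle q^{L_{i-1}}\rangle\le\mathbb Z_{p_i}^\times$ has order $e_i$. It consists of squares, since $L_{i-1}$ is even. The prime $\ell_i$ divides $L_i$. It does not divide $L_{i-1}$, because $\ell_i>s$ and $\ell_i\nmid p_j-1$ for $j<i$. Thus $\ell_i\mid e_i$, and
$$\max(p_i^\theta,\sqrt X)<e_i<X. \tag{1}$$

Let $h_i=\lfloor\eta p_i/e_i\rfloor$ and
$$B_i=\mathbb Z_{p_i}\setminus\bigl(\Delta_i\cdot\{0,1,\dots,h_i\}\bigr).$$
Then $\Delta_i$ acts freely on $B_i$, and $|B_i|\ge p_i-1-\eta p_i\ge(1-2\eta)p_i$. For nonzero $b\in\mathbb Z_{p_i}$, let $\xi_i(b)=1$ if $b$ is a square and $\xi_i(b)=0$ otherwise. On $B_i$ define
$$v_i(b)=\eta\,e_i^{-1+\kappa\xi_i(b)} .$$
This function is $\Delta_i$-invariant. To see that it is a profile, let $f\ne0$ have spectrum in $B_i$.

- If the spectrum contains a nonsquare, the minimum of $v_i$ on it is $\eta/e_i$. Fact 3 gives $\|f\|\ge(h_i+2)/p_i>\eta/e_i$.
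- Otherwise the minimum is $\eta e_i^{-1/(2\theta)}$, which is less than $\eta p_i^{-1/2}$ by (1). Lemma 3 gives the required bound.

Apply Lemma 1 successively with $B_1,\dots,B_t$.

**The last level.** Apply Lemmas 1 and 2 once more, with
$$m=m_t,\qquad N=\frac{q^{L_t}+1}{\gcd(2,q-1)},\qquad u=\Bigl\lfloor\frac{(1-\eta)N}2\Bigr\rfloor .$$
The set $B=\{\pm1,\dots,\pm u\}$ has density at least $1-2\eta$, and we may use the constant profile $\eta$ on it. The final length is $n=m_tN\ge q^{L_t}$. Hence
$$E:=e_1\cdots e_t\le L_t\le\log n .$$

We obtain a $\Gamma$-invariant set $P\subseteq\mathbb Z_n$ in bijection with $S_0\times B_1\times\dots\times B_t\times B$. Its density is at least $1-2\eta(t+2)$. It carries the $\Gamma$-invariant profile
$$W=c_0\,E^{-1+\kappa Y},\qquad\text{where}\quad c_0=\frac{\eta^{t+1}}{m_0},\quad Y=\sum_{i=1}^t\lambda_i\xi_i(b_i),\quad\lambda_i=\frac{\log e_i}{\log E}.$$
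The constant $c_0$ does not depend on $X$. For $y\le1$, the subset $P_y=\{Y\ge y\}$ of $P$ is a superlevel set of $W$, so it is $\Gamma$-invariant. Therefore $C(P_y)$ is an LCD cyclic code of relative distance at least
$$c_0(\log n)^{-1+\kappa y}.$$

**Rates below $1/2$.** Take $t=1$ and $y=1$. Fewer than $n/2$ points of $P$ have $b_1$ a nonsquare, so the rate is at least $1/2-6\eta$. This exceeds $R$ for small $\eta$. The exponent is $1-\kappa=1/(2\theta)$.

**Arbitrary rates.** Take $y=1/2-\varepsilon$. We have $\sum_i\lambda_i=1$, and $\lambda_i\le2/t$ by (1). If the $b_i$ are independent uniform nonzero residues, then $Y$ has mean $1/2$ and variance $\frac14\sum_i\lambda_i^2\le1/(2t)$. By Chebyshev's inequality, at most $n/(2t\varepsilon^2)$ points of $P$ have $Y<y$. The rate is therefore at least
$$1-2\eta(t+2)-\frac1{2t\varepsilon^2}.$$
Choose first $t$ large and then $\eta$ small, so that this exceeds $R$. The exponent is $1-\kappa y\le\frac12+\frac1{4\theta}+\varepsilon$.

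In both cases, letting $X\to\infty$ gives arbitrarily long codes. ∎

## 5. The limit of the shift bound: proof of Theorem C

For a nonempty set $T\subseteq\mathbb Z_n$, let $\tau(T)$ be the largest $w$ for which there are $a_1,\dots,a_w,b_1,\dots,b_w\in\mathbb Z_n$ with
$$a_i+b_i\in T\ \text{ for all } i,\qquad a_i+b_j\notin T\ \text{ for all } i<j. \tag{2}$$
The weight of a function $f$ equals the rank of the matrix $(\hat f(a+b))_{a,b}$. When $T=\operatorname{spec}f$, condition (2) exhibits a nonsingular triangular submatrix. So $f$ has weight at least $\tau(\operatorname{spec}f)$. The *shift bound* of $C(S)$ is
$$\min\{\tau(T):\varnothing\ne T\subseteq S,\ qT=T\}.$$
This is the bound of [15], in the equivalent form given in [9, §§3 and 5].

### The upper bound

Suppose that $C(S)$ has rate $R>0$ and shift bound at least $\delta n$. Put $\beta=\delta/4$.

Let $U=r+V$ be a coset of a subgroup $V\le\mathbb Z_n$. Expand the indicator of $S$ on $U$ in complex characters of $V$:
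$$1_S(r+v)=\sum_\chi c(\chi)\chi(v)\qquad(v\in V).$$
The coefficient of the trivial character is the density $\rho$ of $S$ in $U$. Call $U$ *uniform* if $\rho>0$ and $|c(\chi)|\le\beta\rho$ for every nontrivial $\chi$. This condition does not depend on the choice of $r$.

**Step 1: there is a uniform coset whose subgroup has index $m$ with $\log_qm\le R^{-1/\beta^2}$.**

We maintain a coset $U=r+V$ and an integer $L\geq1$ with $q^LU=U$. We start with $U=\mathbb Z_n$, $L=1$ and $\rho=R$.

If $Q$ is any power of $q^L$, then $z_Q=(Q-1)r$ lies in $V$. Since $QS=S$, the function $1_S(r+v)$ is invariant under $v\mapsto Qv+z_Q$. Comparing coefficients gives
$$c(\chi^Q)=\chi(z_Q)\,c(\chi). \tag{3}$$

Suppose that $U$ is not uniform, and choose a nontrivial $\chi$ with $|c(\chi)|>\beta\rho$. Let $h$ be the size of its orbit under $\chi\mapsto\chi^{q^L}$. Put $Q=q^{hL}$ and $V'=\ker\chi$. Then $\chi^Q=\chi$, so $[V:V']<Q$. By (3), $\chi(z_Q)=1$. Hence $\chi(Qv+z_Q)=\chi(v)$ for all $v\in V$. This says that multiplication by $Q$ preserves every coset of $V'$ in $U$.

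By (3), all $h$ characters in the orbit of $\chi$ have coefficients of the same absolute value. They are all trivial on $V'$. By Parseval's identity, the densities of $S$ on the cosets of $V'$ in $U$ have mean square at least $\rho^2(1+h\beta^2)$. Their mean is $\rho$, so one of them is at least $\rho(1+h\beta^2)$. Replace $U$ by that coset and $L$ by $hL$.

The subgroup shrinks at each step, so the process ends at a uniform coset. Let $h_1,\dots,h_J$ be the orbit sizes that occurred. Densities are at most $1$, so $\prod_j(1+h_j\beta^2)\le1/R$. Step $j$ multiplies the index by less than $q^{h_1\cdots h_j}$. Using $(1+h)^{\beta^2}\le1+h\beta^2$, we get
$$\log_qm\le\sum_{j=1}^Jh_1\cdots h_j\le\prod_{j=1}^J(1+h_j)\le R^{-1/\beta^2}.$$

**Step 2: the shift bound is at most $2\beta n+2m$.**

Let $U=r+V$ be the uniform coset from Step 1, and put $T=S\cap\bigcup_iq^iU$. This is a nonempty subset of $S$ with $qT=T$. Every coset of $V$ that meets $T$ has the form $q^iU$. Such a coset is uniform, with the same density $\rho$ as $U$, and $T$ agrees with $S$ on it.

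Let $U_1,U_2$ be cosets of $V$ such that $U_1+U_2$ meets $T$. Let $A\subseteq U_1$ and $B\subseteq U_2$ have relative densities $\alpha_1,\alpha_2$, and suppose that $(A+B)\cap T=\varnothing$. Expanding $1_T$ on $U_1+U_2$ and using Cauchy–Schwarz and Parseval, we get
$$0=\mathop{\mathbb E}_{a\in U_1,\,b\in U_2}1_A(a)1_B(b)1_T(a+b)\ge\rho\alpha_1\alpha_2-\beta\rho\sqrt{\alpha_1\alpha_2}.$$
Hence
$$\min(|A|,|B|)\le\beta|V|. \tag{4}$$

Now take sequences satisfying (2) for $T$. Condition (2) forces the $a_i$ to be distinct, and likewise the $b_i$. For each $i$, inequality (4) applies to
$$A_i=\{a_j:j<i,\ a_j\in a_i+V\},\qquad B_i=\{b_j:j>i,\ b_j\in b_i+V\}.$$
In each of the $m$ cosets of $V$, at most $\beta|V|+1$ of the elements $a_i$ have $|A_i|\le\beta|V|$. The same holds for the $b_i$ and $B_i$. Therefore
$$\tau(T)\le2m(\beta|V|+1)=2\beta n+2m .$$

Since $\tau(T)\ge\delta n$ and $\beta=\delta/4$, we get $m\ge\delta n/4$. Step 1 now gives $\log_q(\delta n/4)\le R^{-16/\delta^2}$, which is the first assertion of Theorem C.

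### The codes of Theorem A

We use two observations.

(i) *If a nonempty $T\subseteq\mathbb Z_N$ lies in $\lambda$ consecutive residues, then $\tau(\gamma T)\ge N-\lambda+1$ for every unit $\gamma$.* Multiplication by $\gamma$ preserves $\tau$, so assume that $\gamma=1$. Let $z$ be the first element of $T$ in the interval. Take $a_i=z+i$ and $b_i=-i$ for $1\le i\le N-\lambda+1$.

(ii) *If a nonempty $T\subseteq\mathbb Z_m\times\mathbb Z_N$ has projection $A\subseteq\mathbb Z_m$ and fibres $T_a$, then $\tau(T)\ge\tau(A)\min_{a\in A}\tau(T_a)$.* Take sequences $a_i,b_i$ satisfying (2) for $A$. For each $i$, take sequences $a_{ij},b_{ij}$ satisfying (2) for $T_{a_i+b_i}$. Then $(a_i,a_{ij})$ and $(b_i,b_{ij})$, ordered lexicographically in $(i,j)$, satisfy (2) for $T$.

Take $\Gamma=\langle q\rangle$ in Section 3. Then $S_0\subseteq\{1,\dots,Q_0/q\}$, and every fibre of $S_{j+1}$ lies in a unit multiple of $\{-u_j,\dots,u_j\}$. By (i), (ii) and induction, every nonempty $T\subseteq S_t$ satisfies
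$$\tau(T)\ge(Q_0-Q_0/q)\prod_{j<t}(N_j-2u_j)\ge(1-\varepsilon)(1-1/q)\,n .$$
This completes the proof of Theorem C. ∎

## 6. LCD dihedral codes in characteristic two

Let $G=H\cup vH$ be the dihedral group of order $2n$, with rotation subgroup $H$. A dihedral code is a left ideal of $\mathbb F_qG$. Fan and Lin [8] conclude by guessing that LCD dihedral codes in characteristic two are not asymptotically good. The following observation identifies their question. Its first step is the idempotent criterion of de la Cruz and Willems [20].

**Proposition 6.** *If $q$ is even, the LCD dihedral codes are exactly the codes $C\oplus vC$, where $C\subseteq\mathbb F_qH$ is an LCD cyclic code.*

*Proof.* For any cyclic code $C$, the space $C\oplus vC$ is a left ideal with dual $C^\perp\oplus vC^\perp$. So it is LCD exactly when $C$ is.

Conversely, let $D$ be an LCD left ideal. Write $x\mapsto\bar x$ for the linear extension of $g\mapsto g^{-1}$. The orthogonal projection onto $D$ is a map of left modules, so it is right multiplication by an idempotent $e$. It is self-adjoint, so $e=\bar e$. Write $e=a+vb$ with $a,b\in\mathbb F_qH$. Then $\bar a=a$, and
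$$e^2=(a^2+\bar bb)+v(2ab).$$
In characteristic two, $e^2=e$ forces $b=0$. Hence $D=C\oplus vC$ with $C=\mathbb F_qH\,a$. ∎

Thus the guess of Fan and Lin is equivalent to the statement that LCD cyclic codes in characteristic two are not asymptotically good. The code $C\oplus vC$ has the same rate as $C$ and half its relative distance. Theorem A therefore gives LCD dihedral codes of linear distance and dimension $n^{1-o(1)}$, and Theorem B gives LCD dihedral codes of any rate below one with distance at least $n/(\log n)^{0.87}$.
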